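\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\newcommand{\mex}{\mathrm{mex}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\title{The sharp bound in a colored Erd\H{o}s--Stone--Simonovits theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $r$ graphs on a common vertex set, one in each of $r$ colors. How dense can they all be if their union avoids a given edge-colored graph $G$? Lamaison, M\"uyesser and Tait bounded this threshold $\mex(r,G)$ in terms of the chromatic number $k+1$ and the reduced maximum matching number $m$ of $G$. We determine the best possible bound:
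$$\mex(r,G)\le 1-\min\left\{\frac1{r(k-m)},\ \frac2{(r+1)k}\right\}$$
whenever $\max\{k-2m,k/r\}$ exceeds an absolute constant, and equality is attained for all such $r$, $k$ and $m$. Without a hypothesis of this kind the formula is false for every $r$.

We also prove a bound that holds for all parameters. It raises the constant $1/9$ of Lamaison, M\"uyesser and Tait to $(r-1)/r$.
\end{abstract}

\section{Introduction}
Let $r\ge2$, let $G_1,\dots,G_r$ be graphs on a common vertex set, and give the edges of $G_i$ the color $i$. Their union $\bigsqcup G_i$ is an $r$-edge-colored multigraph. Copies of colored graphs in it must respect the colors.

\begin{definition}
For an $r$-edge-colored (multi)graph $G$, let $\mex(r,n,G)$ be the largest value of $\min_i e(G_i)$ over all $n$-vertex systems whose union has no copy of $G$. Put $\mex(r,G)=\lim_{n\to\infty}\mex(r,n,G)/\binom n2$.
\end{definition}

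The problem goes back to Diwan and Mubayi \cite{DM}, who studied two-colored cliques and asked for a colored form of the Erd\H{o}s--Stone--Simonovits theorem. Applying the uncolored theorem to $\bigcap G_i$ gives $\mex(r,G)\le1-\frac1{r(\chi(G)-1)}$. Lamaison, M\"uyesser and Tait \cite{LMT} showed that this can be an equality, and that it improves when the following parameter is positive.

\begin{definition}
A proper vertex coloring of $G$ with $\chi(G)$ classes defines a \emph{reduced graph}: its vertices are the classes, and two classes are joined once in each color that appears between them. The \emph{reduced maximum matching number} $\mathcal M(G)$ is the largest size of a matching of multiplicity-one edges in such a reduced graph.
\end{definition}

\begin{theorem}[Lamaison, M\"uyesser and Tait \cite{LMT}]\label{thm:LMT}
Every $r$-edge-colored graph $G$ satisfies
$$\mex(r,G)\le 1-\frac1{r(\chi(G)-1)}-\frac{\mathcal M(G)}{9r\chi(G)^2}.$$
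\end{theorem}

Their proof rests on F\"uredi's stability theorem \cite{F}. For even $r$ and $\mathcal M(G)\le\chi(G)/10$, they showed that the last term has the right order of magnitude. We know of no later improvement. (The colored Tur\'an densities of \cite{CLLL} concern vertex colorings, which is a different problem.)

Throughout, we write $\chi(G)=k+1\ge2$ and $\mathcal M(G)=m$, so that $0\le m\le(k+1)/2$. Our main theorem gives the exact extremal value.

\begin{theorem}\label{thm:main}
Suppose that $\max\{k-2m,\,k/r\}\ge10^5$. Every $r$-edge-colored graph $G$ with $\chi(G)=k+1$ and $\mathcal M(G)=m$ satisfies
\begin{equation}\label{eq:main}
\mex(r,G)\le 1-\min\left\{\frac1{r(k-m)},\ \frac2{(r+1)k}\right\},
\end{equation}
and for all such $r,k,m$ some $G$ attains equality.
\end{theorem}

When $k\ge10^5r$, this covers the whole range of $m$. The bound decreases with $m$ until $m=\frac{r-1}{2r}k$ and is constant afterwards. In particular, for such $k$ the constant $1/9$ in Theorem~\ref{thm:LMT} can be replaced by $2/3$ if $r=2$ and by $1$ if $r\ge3$. Neither value can be increased, as one sees by letting $k\to\infty$ with $m=k/2$ and $m=1$ respectively.

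We have not optimized the constant $10^5$, but the hypothesis cannot be dropped.

\begin{proposition}\label{prop:small}
Let $r\ge2$, let $k$ be the odd member of $\{r,r+1\}$, and let $m=(k-1)/2$. Then \eqref{eq:main} fails for some $G$ with $\chi(G)=k+1$ and $\mathcal M(G)=m$.
\end{proposition}

We do not determine the exact value when $\max\{k-2m,k/r\}<10^5$. However, the following bound needs no hypothesis.

\begin{theorem}\label{thm:all}
Every $r$-edge-colored graph $G$ with $\chi(G)=k+1$ and $\mathcal M(G)=m$ satisfies
$$\mex(r,G)\le1-\frac1{rk-(r-1)\min\{m,k/2\}}\le 1-\frac1{rk}-\frac{r-1}{r}\cdot\frac{m}{r(k+1)^2}.$$
\end{theorem}

To prove these bounds we look for a vertex set on which the pairs that miss a color form a matching. The set must have both many vertices and many components. Each requirement alone can be met by the weighting method of Motzkin and Straus \cite{MS} and local exchanges, much as Caro and Hansberg \cite{CH} use Lov\'asz's partition theorem to find large induced subgraphs of small degree. The difficulty is to meet them together. For this we use a confluence argument modeled on Newman's lemma \cite{N}. We also reduce the support of a weighting while controlling two quadratic forms at once, an idea we take from F\"uredi and Maleki \cite{FM}.

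Section~\ref{sec:con} contains the constructions. Sections~\ref{sec:red} and~\ref{sec:upper} prove the upper bound in Theorem~\ref{thm:main}. The shorter proof of Theorem~\ref{thm:all} is in Section~\ref{sec:disc}, together with two open problems.

\section{Construction}\label{sec:con}
A \emph{pattern} is a finite set $X$ with weights $y_i\ge0$ of sum $N>0$, in which every pair $ij$, including each loop $ii$, is \emph{hard}, \emph{soft} or \emph{free}. Let $a$ and $b$ be the sums of $y_iy_j$ over the hard and the soft ordered pairs respectively.

Take $k+1$ points and mark $m$ disjoint pairs of them. A \emph{placement} is a map from the points to $X$ that sends marked pairs to soft or free pairs, and all other pairs of distinct points to free pairs.

\subsection{The graph $G$}
The random coloring in the next lemma is taken from \cite{LMT}.

\begin{lemma}\label{lem:pattern}
If a pattern has no placement and $b=(r-1)a$, then some $G$ with $\chi(G)=k+1$ and $\mathcal M(G)=m$ has $\mex(r,G)\ge1-a/N^2$.
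\end{lemma}
\begin{proof}
Split $n$ vertices into classes in proportion to the weights, and split each class evenly into $r-1$ numbered subclasses. Join two vertices in every color, with two exceptions. If their classes form a hard pair, omit color $1$. If their classes form a soft pair and their subclasses have numbers $i$ and $j$, omit color $2+((i+j)\bmod(r-1))$. Every color then has density $1-a/N^2+o(1)$.

Let $G$ be complete $(k+1)$-partite with parts of size $n_0$, and mark $m$ disjoint pairs of parts. Color the edges between marked pairs with color $1$, and color the other edges independently and uniformly at random. Put $d=\lceil n_0/((r-1)|X|)\rceil$. The probability that some color is absent between two $d$-sets in an unmarked pair of parts is at most $r(k+1)^24^{n_0}(1-1/r)^{d^2}$. This is less than $1$ for large $n_0$, so we can fix a coloring in which it does not happen. The parts form the only proper $(k+1)$-coloring of $G$, so $\mathcal M(G)=m$.

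In a copy of $G$, each part would have $d$ vertices in a single subclass. The classes containing these subclasses would give a placement.
\end{proof}

\subsection{Two extremal patterns}
Our patterns are disjoint unions of \emph{blocks}. All pairs that we do not mention are free.

For the first pattern, take $k-m$ blocks. Each has $r$ elements of weight $1$, with hard loops and with soft pairs between distinct elements. Then $N=a=r(k-m)$ and $b=(r-1)a$. A block receives at most two points of a placement, and two only if they form a marked pair. So at most $(k-m)+m=k$ points can be placed. Lemma~\ref{lem:pattern} gives the density $1-\frac1{r(k-m)}$.

For the second pattern, let $s\in[0,1]$ and take $\lfloor k/2\rfloor$ blocks $\{A,R,A'\}$ with weights $s,2-2s,s$. The loops at $A$ and $A'$ are hard, and $RR$, $RA$, $RA'$ are soft. If $k$ is odd, add one element of weight $1$ with a hard loop. Each three-element block receives at most two points and the extra element at most one, so there is no placement.

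Each three-element block contributes $2s^2$ to $a$ and $4-4s^2$ to $b$. Hence $a+b/2=N=k$. If $2k\ge r+1$, we can choose $s$ so that $a=2k/(r+1)$, and then $b=(r-1)a$. This gives the density $1-\frac2{(r+1)k}$.

The second term in \eqref{eq:main} is the smaller one exactly when $k/r>k-2m$, and then the hypothesis of Theorem~\ref{thm:main} gives $k\ge10^5r$. So in every case one of the two patterns reaches the right-hand side of \eqref{eq:main}.

\subsection{A denser pattern for small parameters}
\begin{proof}[Proof of Proposition~\ref{prop:small}]
Take $m-1$ elements of weight $2$ with soft loops. Add a block $A_1,R_1,A_2,R_2,A_3$ with weights $1-s,\,2s,\,1-2s,\,2s,\,1-s$, where $s\in[0,1/2]$. In this block, consecutive elements form soft pairs, the loops at the $A_i$ are hard, and the loops at the $R_i$ are soft.

If neither $R_i$ is used, the block receives at most three points. If $R_1$ is used, then each of $\{A_1,R_1,A_2\}$ and $\{R_2,A_3\}$ receives at most two points, and two only as a marked pair. The case of $R_2$ is symmetric. Placing all $k+1=2(m-1)+4$ points would therefore need $m+1$ marked pairs, so there is no placement.

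A direct calculation gives
$$N=k,\qquad a=2(1-s)^2+(1-2s)^2,\qquad a+b/2=k-2s^2.$$
The difference $a-\frac2{r+1}(k-2s^2)$ is positive at $s=0$ and negative at $s=1/2$, so it vanishes at some $s>0$. There $b=(r-1)a$ and
$$\frac a{N^2}<\frac2{(r+1)k}\le\frac1{r(k-m)}.\qedhere$$
\end{proof}

\section{Reduction to configurations}\label{sec:red}
We use one result from \cite{LMT}, which follows from the regularity lemma.

\begin{proposition}[{\cite[Proposition 3.1]{LMT}}]\label{prop:red}
If $P$ is a reduced graph of $G$, then $\mex(r,G)\le\mex(r,P)$.
\end{proposition}

Fix integers $m_1,\dots,m_r\ge0$ with sum $m$, and put $\ell=k-m$. Let $K$ be the multigraph on $k+1$ vertices that has a matching of $m$ single edges, $m_c$ of them in color $c$, and has all $r$ colors on every other pair. Some reduced graph of $G$ lies in such a $K$. To prove $\mex(r,G)\le1-\delta$, it therefore suffices to contradict the following assumption, which we make from now on.
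\begin{quote}
$(*)$ The graphs $G_1,\dots,G_r$ on an $n$-set $V$ each have more than $(1-\delta)n^2/2$ edges, and their union does not contain $K$.
\end{quote}

A pair $uv$ \emph{misses} the color $c$ if $uv\notin E(G_c)$. In particular, $uu$ misses every color. A pair is \emph{thin} if it misses exactly one color and \emph{thick} if it misses more. In both cases we call $u$ and $v$ \emph{neighbors}, so each vertex is its own neighbor. When a color $c$ has been singled out, a thin pair is \emph{heavy} if it misses $c$ and \emph{light} otherwise.

Let $A_0$ be the $V\times V$ matrix with entry $1$ on thick pairs, $1/2$ on thin pairs and $0$ elsewhere. Let $M_c$ be the indicator matrix of the thin pairs that miss $c$. Each color is missed by fewer than $\delta n^2$ ordered pairs, so the uniform probability vector $\bar z$ satisfies
\begin{equation}\label{eq:unif}
\bar z^TA_0\bar z<r\delta/2,\qquad \bar z^TM_c\bar z<\delta .
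\end{equation}

A \emph{configuration} is a set $T\subseteq V$ in which the pairs of distinct neighbors are thin and form a matching. Its components are \emph{edges} and \emph{singletons}, and $\kappa(T)$ is the number of components. Let $e_c(T)$ count the edges that miss $c$, and put $f_c(T)=|T|-e_c(T)$. We call $T$ \emph{$c$-deficient} if $f_c(T)\le\ell+m_c$. Since $T$ has $|T|-\kappa(T)$ edges,
\begin{equation}\label{eq:two}
f_c(T)+f_{c'}(T)\ge|T|+\kappa(T)\qquad\text{for }c\ne c'.
\end{equation}

\begin{lemma}\label{lem:hall}
A configuration $T$ with $|T|>k$ and $\kappa(T)>\ell$ is deficient in exactly one color.
\end{lemma}
\begin{proof}
Two deficient colors would give $|T|+\kappa(T)\le2\ell+m=k+\ell$ by \eqref{eq:two}, which is false.

Suppose that no color is deficient. We may assume $\kappa(T)\le k$, as otherwise $T$ contains $k+1$ vertices with all colors on every pair. Form a bipartite graph between the $q$ edges of $T$ and the $m$ single edges of $K$, joining two when the first does not miss the color of the second. An independent set that meets both sides consists of edges of $T$ missing some color $c$ and edges of $K$ of color $c$. By K\"onig's theorem, there is a matching of size
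$$\min\Bigl\{q,\ m,\ \min_c\bigl(q+m-e_c(T)-m_c\bigr)\Bigr\}\ge k+1-\kappa(T).$$
Keep $k+1-\kappa(T)$ matched edges of $T$ and one vertex from every other component. These $k+1$ vertices span a copy of $K$, contrary to $(*)$.
\end{proof}

There are three \emph{elementary moves} that add a vertex $x\notin T$ to a configuration $T$.
\begin{itemize}
\item[(E1)] If $x$ has no neighbor in $T$, add $x$.
\item[(E2)] If its only neighbor in $T$ is an end of an edge, replace that end by $x$.
\item[(E3)] If its only neighbor in $T$ is a singleton and the pair is thin, add $x$.
\end{itemize}
Each increases $|T|+\kappa(T)$, and none decreases $|T|$, $\kappa(T)$ or any $f_c(T)$.

If no elementary move adds $x$ (for example, if $x\in T$), then either $x$ has at least two neighbors in $T$, or its only neighbor is a singleton and the pair is thick. If (E3) is restricted to light pairs, the same holds with ``thick or heavy'' in place of ``thick''.

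A \emph{weighting} of $U\subseteq V$ is a vector $y\ge0$, zero outside $U$, with $(A_0y)_u\le1$ for all $u\in U$. We write $y(S)=\sum_{x\in S}y_x$ and $N=y(U)$. The neighbors of any $u\in U$ have total weight at most $2$.

We will also use the following observation from \cite{MS}. If a probability vector $z$ minimizes a quadratic form $z^TAz$, then $Az$ equals $z^TAz$ on the support of $z$.

\begin{lemma}\label{lem:cover}
Let $y$ be a weighting of $U$, and let $Z\subseteq U$. If no elementary move adds a vertex of $U\setminus Z$ to the configuration $T\subseteq U$, then $|T|\ge N-y(Z)$.
\end{lemma}
\begin{proof}
We have $\sum_{u\in T}A_0(u,x)\ge1$ for every $x\in U\setminus Z$. Multiply by $y_x$ and sum.
\end{proof}

We now come to the confluence argument. Fix a color $c$, a number $\sigma\ge\max\{k-2m,10^5\}$, and a set $U$ with a weighting $y$. Note that $2\ell\le k+\sigma$. We work in one of two settings.
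\begin{itemize}
\item[(I)] $N>k+\sigma$, and the \emph{states} are all configurations in $U$.
\item[(II)] $N>k$, and the \emph{states} are the configurations $T\subseteq U$ that have no heavy edge or have $\kappa(T)>\ell$.
\end{itemize}
A \emph{move} from one state to another adds at most two vertices and deletes only neighbors of added vertices. It must increase $|T|+\kappa(T)$ and must not decrease $|T|$, $\kappa(T)$ or $f_c(T)$. Elementary moves between states are examples. The \emph{descendants} of $T$ are the states reachable from $T$ by moves, including $T$ itself. A state with no move is \emph{terminal}.

\begin{lemma}\label{lem:bottle}
In either setting, suppose that $U$ contains a $c$-deficient configuration $T_0$ with $|T_0|>k+\sigma$, and also a configuration that is not $c$-deficient. Then there are a $c$-deficient state $T$ and a set $Z\subseteq U$ such that
$$|T|+\kappa(T)\le k+\ell+1,\qquad y(Z)\le40,$$
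and every move from $T$ adds a vertex of $Z$.
\end{lemma}
\begin{proof}
We first show that if $T$ is a $c$-deficient state with $|T|+\kappa(T)\ge k+\ell+2$, then all its descendants are $c$-deficient. Otherwise, let $T'$ be the first state that is not $c$-deficient along some sequence of moves. A move raises $f_c$ by at most $2$, so $f_c(T')\le\ell+m_c+2$. Also $|T'|+\kappa(T')\ge k+\ell+3$. By \eqref{eq:two}, every $c'\ne c$ has $f_{c'}(T')\ge k+1-m_c>\ell+m_{c'}$.

Apply elementary moves to $T'$ inside $U$ for as long as possible. The result has no deficient color, and it has at least $N>k$ vertices by Lemma~\ref{lem:cover}. It also has more than $\ell$ components. In setting (I) this holds because $N>2\ell$. In setting (II) we already have $\kappa(T)>\ell$, since otherwise $|T|=f_c(T)\le k$ and $|T|+\kappa(T)\le k+\ell$. This contradicts Lemma~\ref{lem:hall}.

Call a state \emph{mixed} if it has both a $c$-deficient terminal descendant and a terminal descendant that is not $c$-deficient. We claim that the empty state is mixed. Indeed, $\kappa(T_0)\ge|T_0|/2>\ell$, so we can reach $T_0$ by adding one vertex of each component and then the rest. As $|T_0|+\kappa(T_0)>k+\ell+\sigma$, all descendants of $T_0$ are $c$-deficient. From the other given configuration, delete one end of each heavy edge. This preserves $f_c$ and gives a descendant of the empty state, none of whose descendants is $c$-deficient.

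Choose a mixed $T$ with $|T|+\kappa(T)$ maximal. It is $c$-deficient because moves do not decrease $f_c$, and so $|T|+\kappa(T)\le k+\ell+1$ by the first step. By maximality there are moves $T\to T_1$ and $T\to T_2$ such that all terminal descendants of $T_1$ are $c$-deficient and none of those of $T_2$ is.

The \emph{footprint} of a move consists of the added vertices and the components of $T$ that contain a neighbor of one of them. At most two vertices are deleted, and each added vertex has at most one neighbor in $T$ that is not deleted. So a footprint has at most $2+8$ vertices. Let $Z$ be the set of vertices of $U$ with a neighbor in the footprint of either move. Then $y(Z)\le40$.

Suppose that a move $T\to T_3$ adds no vertex of $Z$, and let $i\in\{1,2\}$. The footprints of $T\to T_3$ and $T\to T_i$ share no component of $T$, and no vertex of one is a neighbor of a vertex of the other. Hence the two moves can be made in either order, with the same result and the same changes in $|T|$, $\kappa$ and $f_c$. The result is a state: in setting (II), if it has at most $\ell$ components, then so do $T_i$ and $T_3$, and no heavy edge is present. Thus $T_3$ has a common descendant with each of $T_1$ and $T_2$. So $T_3$ is mixed, contrary to the choice of $T$.
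\end{proof}

\section{The upper bound}\label{sec:upper}
We prove the following statement, which holds for every $n$.

\begin{theorem}\label{thm:finite}
Let $\sigma\ge\max\{k-2m,\,k/r,\,10^5\}$ and $\delta=\frac2{r(k+\sigma)}$. If $G_1,\dots,G_r$ are graphs on $n$ common vertices, each with more than $(1-\delta)n^2/2$ edges, then their union contains $K$.
\end{theorem}

For $\sigma=\max\{k-2m,k/r\}$, the number $\delta$ is the minimum in \eqref{eq:main}. So Theorem~\ref{thm:finite}, Proposition~\ref{prop:red} and Section~\ref{sec:con} together give Theorem~\ref{thm:main}. Assume $(*)$ with this $\delta$.

\subsection{Choosing a color}
Call $U\subseteq V$ \emph{good} if it has a weighting with $N>k+\sigma$.

\begin{claim}\label{cl:good}
A good set $U$ contains a configuration with more than $k+\sigma$ vertices. There is exactly one color $c(U)$ in which every configuration in $U$ is deficient.
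\end{claim}
\begin{proof}
Lemma~\ref{lem:cover} gives such a configuration $T_0$. By Lemma~\ref{lem:hall}, it is deficient in exactly one color $c$. If some configuration in $U$ is not $c$-deficient, take $T$ from Lemma~\ref{lem:bottle} in setting (I). Lemma~\ref{lem:cover} gives $|T|>k+\sigma-40$. Then $|T|+\kappa(T)\ge\frac32|T|>k+\ell+\sigma-60$, a contradiction.
\end{proof}

In particular, nested good sets have the same color. Let $J$ be the all-ones matrix, and put
$$C=A_0-\frac{J}{k+\sigma},\qquad \Omega=\{z\ge0:\ z^TCz<0\}.$$
By \eqref{eq:unif}, $\bar z\in\Omega$.

\begin{claim}\label{cl:phi}
There is a locally constant function $\varphi\colon\Omega\to[r]$ such that the support of each $z\in\Omega$ contains a good set of color $\varphi(z)$.
\end{claim}
\begin{proof}
Let $\Omega_U$ consist of the vectors in $\Omega$ that vanish outside $U$. By induction on $|U|$, we define $\varphi$ on the vectors with support $U$ and show that it is locally constant on $\Omega_U$.

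If $U$ is good, give these vectors the value $c(U)$. Then $\varphi$ is constant on $\Omega_U$, since nested good sets have the same color.

Suppose that $U$ is not good. Then every probability vector $z$ on $U$ has $(Cz)_u\ge0$ for some $u\in U$. By the minimax theorem, some probability vector $\nu$ on $U$ has $(C\nu)_u\ge0$ for all $u\in U$. For $z\in\Omega_U$, let $\rho(z)=z-\lambda\nu$, where $\lambda$ is maximal subject to $\rho(z)\ge0$. The map $\rho$ is continuous, and the support of $\rho(z)$ is a proper subset of $U$. Every $z'$ on the segment from $z$ to $\rho(z)$ satisfies $z'^TCz'\le z^TCz$, so this segment lies in $\Omega$.

Define $\varphi(z)=\varphi(\rho(z))$ when $z$ has support $U$. The same identity holds when $z$ has a smaller support $U'$, because the segment then lies in $\Omega_{U'}$. Finally, $\varphi$ is locally constant on $\bigcup_{U'\subsetneq U}\Omega_{U'}$, as this is a finite union of relatively closed sets on each of which it is locally constant. Hence $\varphi=\varphi\circ\rho$ is locally constant on $\Omega_U$.
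\end{proof}

From now on, $c=\varphi(\bar z)$ and $M=M_c$.

\subsection{Choosing the weights}
For $t\in[0,1]$, let $A_t=A_0+\frac t2M$. Its entries on light, heavy and thick pairs are $1/2$, $(1+t)/2$ and $1$. For a probability vector $z$, put
$$\Phi(z)=\max\left\{\frac{z^TA_0z}{r},\ \frac{z^TA_1z}{r+1}\right\}.$$
By \eqref{eq:unif}, $\Phi(\bar z)<\delta/2$. Every $z$ with $\Phi(z)<\delta/2$ lies in $\Omega$, so the probability vectors with $\Phi(z)\le\Phi(\bar z)$ and $\varphi(z)=c$ form a compact set. Among the minimizers of $\Phi$ on this set, choose $z$ with the smallest support, and call the support $U$.

Since $\varphi$ is locally constant, $z$ is a local minimum of $\Phi$. By Lagrange multipliers, there is $t\in[0,1]$ such that $A_tz$ is constant on $U$. Moreover, the first term of $\Phi(z)$ attains the maximum if $t<1$, and the second does if $t>0$. It follows that $z^TA_tz=(r+t)\Phi(z)$.

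Put $y=z/((r+t)\Phi(z))$, $N=y(U)$ and $h=y^TMy$. Then
\begin{equation}\label{eq:N}
(A_ty)_u=1\ \ (u\in U),\qquad N>\frac{r(k+\sigma)}{r+t}\ge k+\frac{2(1-t)}{2+t}\,\sigma,
\end{equation}
where the last step uses $k\le r\sigma$ and $r\ge2$. Since $M=2(A_1-A_0)$, we also have
\begin{equation}\label{eq:h}
h\ge\frac{2N}{r+t}\ \text{ if }t>0,\qquad h\le\frac{2N}{r+t}\ \text{ if }t<1.
\end{equation}
In particular, $y$ is a weighting of $U$ with $N>k$.

We check the hypotheses of Lemma~\ref{lem:bottle}. By Claims~\ref{cl:good} and~\ref{cl:phi}, $U$ contains a $c$-deficient configuration with more than $k+\sigma$ vertices. Next, $z^TA_1z<(r+1)\delta/2\le1/k$. Minimizing this form over the probability vectors on $U$ and rescaling gives $y'\ge0$, with support $U'\subseteq U$, such that $A_1y'=1$ on $U'$ and $y'(U')>k$. Starting from the empty set, make elementary moves in $U'$ for as long as possible, using (E3) only for light pairs. The resulting configuration $S$ has $\sum_{u\in S}A_1(u,x)\ge1$ for all $x\in U'$. Hence $f_c(S)=|S|\ge y'(U')>k$, and $S$ is not $c$-deficient.

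Let $T$ and $Z$ be given by Lemma~\ref{lem:bottle} in setting (II), and write $\kappa=\kappa(T)$. If $\kappa\le\ell$, then $|T|=f_c(T)\le k$. If $\kappa>\ell$, then $|T|\le k$ follows from $|T|+\kappa\le k+\ell+1$. So $|T|\le k$ in both cases.

Call a vertex of $U$ \emph{tight} if it has exactly two neighbors in $T$ and both pairs are light. Tight vertices lie outside $T$. A \emph{spider} consists of three distinct edges $uu',vv',ww'$ of $T$ and two tight non-neighbors $x,x'$, whose neighbors in $T$ are $\{u,v\}$ and $\{u,w\}$ respectively.

\begin{claim}\label{cl:spider}
We can enlarge $Z$, keeping $y(Z)\le72$, so that every spider has $x$ or $x'$ in $Z$.
\end{claim}
\begin{proof}
The pairs of distinct neighbors in a spider are thin and form a tree, the extended Dynkin diagram $\widetilde E_7$. Give $u,u',x,x',v,w,v',w'$ the values $4,-2,-3,-3,2,2,-1,-1$, and give all other vertices the value $0$. The resulting vector $\xi$ has $\xi^TA_0\xi=48-48=0$. It also has $\xi^TM\xi\le0$, since the signs alternate along the tree.

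Call two spiders \emph{apart} if no vertex of one is a neighbor of a vertex of the other. Suppose that three spiders are pairwise apart. Some nonzero combination $\xi$ of their vectors has coordinate sum $0$ and satisfies $\xi^TMz=0$. As $A_tz$ is constant on $U$, also $\xi^TA_0z=0$. Moreover, we still have $\xi^TA_0\xi=0$ and $\xi^TM\xi\le0$. Thus $\Phi(z+\lambda\xi)\le\Phi(z)$ for all $\lambda$. Increase $\lambda$ from $0$ until a coordinate in $U$ vanishes. The value of $\varphi$ stays equal to $c$, so we obtain a minimizer with smaller support, a contradiction.

A maximal family of spiders that are pairwise apart therefore covers at most $16$ vertices. Add their neighbors in $U$ to $Z$, which adds weight at most $32$. If a spider had $x,x'\notin Z$, its three edges would belong to no spider of the family. It would then be apart from all of them, contrary to maximality.
\end{proof}

\subsection{Showing that $T$ cannot exist}
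Let $p=2\kappa-|T|$ be the number of singletons of $T$, and put
$$\theta=\frac{1+t}2,\qquad\alpha=\frac1\theta-1=\frac{1-t}{1+t},\qquad s=N-|T|\ge N-k,\qquad\zeta=y(Z)<\frac\sigma{1000}.$$
No move from $T$ adds only vertices outside $Z$. So each $x\in U\setminus Z$ either has at least two neighbors in $T$, or has only one, a singleton, joined to $x$ by a heavy or thick pair. Let $B$ be the set of vertices of the second kind.

We first locate $t$. If $\kappa>\ell$, then all elementary moves in $U$ lead to states. Lemma~\ref{lem:cover} gives $s\le\zeta$, and so $t>0.99$ by \eqref{eq:N}.

If $\kappa\le\ell$, put $\nu_u=1/\theta$ for singletons and $\nu_u=1$ for the other vertices of $T$. Then $\sum_{u\in T}\nu_uA_t(u,x)\ge1$ for all $x\in U\setminus Z$. Summing with weights $y_x$ gives
$$N-\zeta\le|T|+\alpha p=(1-\alpha)|T|+2\alpha\kappa\le k+\alpha\sigma.$$
Together with \eqref{eq:N}, this yields
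$$\frac{\zeta}{\sigma}>\frac{2(1-t)}{2+t}-\frac{1-t}{1+t}=\frac{t(1-t)}{(2+t)(1+t)}\ge\frac{t(1-t)}6 .$$
Hence $t<0.01$ or $t>0.99$. In each case we estimate $h$ from the structure of $T$ and contradict \eqref{eq:h}.

\medskip\noindent\textbf{Case 1: $t<0.01$.}
Here $\kappa\le\ell$, and \eqref{eq:N} gives $s\ge N-k>0.98\sigma$. Therefore
$$p\le k+\sigma-|T|<s+0.02\sigma.$$
The neighbors of each vertex of $T$ have weight at most $2$. Double counting gives $y(B)+2(N-\zeta-y(B))\le2|T|$, that is, $y(B)\ge2(s-\zeta)$.

For a singleton $u$, let $B_u$ be the set of its neighbors in $B$. Every pair in $B_u$ is heavy or thick, since otherwise replacing $u$ by that pair would be a move. So each $x\in B_u$ satisfies $1=(A_ty)_x\ge y(B_u)-\frac12(My)_x$. Using $2\beta(\beta-1)\ge6\beta-8$ for real $\beta$, we obtain
$$h\ge\sum_u2y(B_u)\bigl(y(B_u)-1\bigr)\ge6y(B)-8p\ge4s-0.18\sigma.$$
On the other hand, \eqref{eq:h} gives $h\le2(k+s)/r\le2\sigma+s$. Thus $3s\le2.18\sigma$, contrary to $s>0.98\sigma$.

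\medskip\noindent\textbf{Case 2: $t>0.99$.}
Let $L$ be the set of tight vertices outside $Z$, and let $R=U\setminus(Z\cup B\cup L)$. Put
$$\omega(x)=\sum_{u\in T}A_t(u,x),\qquad\Delta=\sum_{x\in R\cup Z}y_x\omega(x).$$
On $L$ we have $\omega=1$. On $B$ we have $\omega\ge\theta$, so $\omega-1\ge-\alpha\omega$. On $R$ we have $\omega\ge\theta+\frac12$, so $\omega-1\ge0.33\,\omega$. Also $\sum_xy_x\omega(x)=|T|$ and $\sum_{x\in B}y_x\omega(x)\le p$. Summing $y_x(\omega(x)-1)$ over $U$ therefore gives
$$s+0.33\Delta\le\zeta+\alpha p.$$
Moreover, $p\le2(k+\ell+1)-3|T|\le\sigma+2+3s$. Since $\alpha<0.0051$, these two inequalities imply
\begin{equation}\label{eq:num}
p\le1.02\sigma,\qquad s\le0.01\sigma,\qquad\Delta\le0.02\sigma.
\end{equation}

\begin{claim}\label{cl:clique}
Let $uu'$ be an edge of $T$, and let $L_u$ be the set of neighbors of $u$ in $L$. Any two vertices of $L_u$ are neighbors.
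\end{claim}
\begin{proof}
Suppose that $x,x'\in L_u$ are not neighbors. Let $v$ and $w$ be their other neighbors in $T$.

If $v=w$, or if $vw$ is an edge of $T$, replace $u,v$ by $x,x'$. This keeps $|T|$ and increases $\kappa$.

If $v\neq w$ and $v$ is a singleton of $T\setminus\{u\}$, replace $u$ by $x$. This keeps both $|T|$ and $\kappa$. The only neighbor of $x'$ in the new configuration is $w$, so we can follow with (E2) or (E3). The case in which $w$ is a singleton of $T\setminus\{u\}$ is symmetric.

These operations create only light edges, so they do not decrease $f_c$. Hence they are moves that add no vertex of $Z$, which is impossible. In the remaining case, $v$ and $w$ lie in distinct edges of $T\setminus\{u\}$. Then we have a spider, contrary to Claim~\ref{cl:spider}.
\end{proof}

For each end $u$ of an edge of $T$, let $d_u=1-y(L_u)/2$. Then $d_u=\sum_{x\in R\cup Z}y_xA_t(u,x)$, so $\sum_u d_u\le\Delta$. By Claim~\ref{cl:clique}, each $x\in L_u$ satisfies
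$$1=(A_ty)_x\ge\tfrac12y(L_u)+\tfrac t2(My)_x,$$
that is, $(My)_x\le2d_u/t$. As $y(L_u)\le2$, the vertices of $\bigcup_uL_u$ contribute at most $4\Delta/t$ to $h=\sum_xy_x(My)_x$.

Every other $x\in U$ has $(My)_x\le1/\theta$. The remaining vertices of $B\cup L$ have $\omega\ge\theta$, and their neighbors in $T$ are all singletons. So their total weight is at most $p/\theta$. Also $y(R)\le\Delta$. By \eqref{eq:num},
$$h\le\frac{4\Delta}t+\frac1\theta\Bigl(\frac p\theta+\Delta+\zeta\Bigr)<1.2\sigma.$$
However, \eqref{eq:N} and $k\ge N-s$ give $(r+1)N>r(N-s+\sigma)$. So $N>r(\sigma-s)\ge0.99r\sigma$, and \eqref{eq:h} gives
$$h\ge\frac{2N}{r+1}>1.32\sigma.$$
This contradiction proves Theorem~\ref{thm:finite}.\qed

\section{Discussion}\label{sec:disc}
The weaker bound of Theorem~\ref{thm:all} needs only a single quadratic form, and so it avoids Lemma~\ref{lem:bottle}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
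The second inequality follows from $\min\{m,k/2\}\ge mk/(k+1)$. For the first, assume $(*)$ with $1/\delta=rk-(r-1)\min\{m,k/2\}$. Put
$$\tau=\max\{2\ell,k\},\qquad\theta_c=\frac12+\frac{m_c}{2\max\{\ell,m\}}\le1,\qquad A=A_0+\sum_c\Bigl(\theta_c-\frac12\Bigr)M_c.$$
Treating $m\le k/2$ and $m=(k+1)/2$ separately, we find that $\ell+m_c\le\theta_c\tau$ and, by \eqref{eq:unif}, that $\bar z^TA\bar z<1/\tau$. Minimizing the form and rescaling gives a weighting $y$ of a set $U$, with $Ay=1$ on $U$ and $N>\tau$.

Let $\kappa$ be the largest number of pairwise non-neighboring vertices in $U$. By $(*)$, $\kappa\le k$. Starting from $\kappa$ such vertices, make elementary moves in $U$ for as long as possible. By Lemma~\ref{lem:cover}, we reach a configuration with $\kappa$ components and more than $\tau$ vertices, so $\kappa>\ell$. Delete ends of edges until $k+1$ vertices remain. There are then $q=k+1-\kappa\le m$ edges.

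By Lemma~\ref{lem:hall}, this configuration is deficient in some color $c$. For a configuration with $k+1$ vertices, this means $e_c>m-m_c$. Among the $c$-deficient configurations in $U$ with $k+1$ vertices and $q$ edges, choose $T$ with $e=e_c(T)$ minimal. Write $\theta=\theta_c$. Call $T$ \emph{special} if $\theta\ge3/4$, $q=m$ and $e=m-m_c+1\ge2$. Let $\gamma=2/3$ if $T$ is special, and $\gamma=1/(2\theta)$ otherwise.

Put $\nu_u=1/\theta$ on singletons, $\nu_u=1$ on ends of light edges, and $\nu_u=\gamma$ on ends of heavy edges. If $T$ is not special, then $\sum\nu_u\le f_c(T)/\theta\le\tau$. If it is special, then $\sum\nu_u\le\frac43(k+1-2m)+2m-\frac23e\le\tau$. As $N>\tau$, some $x\in U$ has
$$\sum_{u\in T}\nu_uA(u,x)<1.$$
An end of a heavy edge that is joined to $x$ by a light pair contributes at least $\gamma/2\ge1/4$ to this sum. Every other neighbor contributes at least $1/2$, and a singleton joined to $x$ by a heavy or thick pair contributes at least $1$. In particular, $x\notin T$. By the maximality of $\kappa$, the vertex $x$ is a neighbor of every vertex in some component of $T$. This leaves two cases.

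In the first case, the component is a singleton $u$ and $xu$ is light. Then $x$ has at most one other neighbor in $T$, an end of a heavy edge. Add $x$ and delete that neighbor. If there is no such neighbor, delete an end of any heavy edge instead.

In the second case, the component is a heavy edge $uu'$, and we may assume that $xu$ is light. Again $x$ has at most one other neighbor, an end of another heavy edge. It can exist only if $3\gamma/2<1$, which means that $\theta>3/4$ and $T$ is not special. Replace $u'$ by $x$. If the other neighbor exists, delete it and then make an elementary move. One is available because $k<N$, and it is of type (E3) because $\kappa$ is maximal.

In both cases we obtain a configuration $T'$ with $k+1$ vertices, $q$ edges, and $e-1$ or $e-2$ heavy edges. By minimality it is not $c$-deficient, so it is deficient in some $c'\ne c$. It then has more than $m-m_{c'}\ge m_c$ light edges, and
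$$m\ge q\ge e_c(T')+m_c+1\ge e+m_c-1\ge m.$$
Equality holds throughout, so $q=m$, $e=m-m_c+1$ and $e_c(T')=e-2$. The last equality requires that $e\ge2$, that $\theta>3/4$, and that $T$ is not special. These conditions contradict the definition of special.
\end{proof}

By Section~\ref{sec:con}, the first bound of Theorem~\ref{thm:all} is attained when $m=0$, and also when $m\ge k/2$ and $2k\ge r+1$.

The main remaining problem is to find the exact extremal value when $\max\{k-2m,k/r\}$ is small. Theorem~\ref{thm:finite} still applies there with $\sigma=10^5$. Together with the first pattern, it shows that the value always has the form $1-\frac{2}{r(k+\sigma')}$, where $\sigma'$ differs from $\max\{k-2m,k/r\}$ by at most an absolute constant. Proposition~\ref{prop:small} shows that this difference can be nonzero.

One can also ask how $\mex(r,K)$ depends on the colors of the matching. The first pattern avoids $K$ for every choice of $m_1,\dots,m_r$. So Theorem~\ref{thm:finite} determines $\mex(r,K)$ for all colorings when $k-2m\ge\max\{k/r,10^5\}$. The second pattern needs a monochromatic matching. For mixed colorings and large $k$, can the term $\frac2{(r+1)k}$ be replaced by $\frac{2}{(r+1)(k-m+\max_cm_c)}$?

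\end{document}
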